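\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title[Stability in families of Ahlfors island maps]
{A short proof of the stability theorem for families of Ahlfors island maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
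We give a short proof of the theorem of Astorg, Benini and Fagella that a natural
family of Ahlfors island maps is $J$-stable exactly when its singular values are
passive. Both implications come from one lifting criterion. The proof extends to
maps without the island property, and it shows that the compatibility condition in
the definition of $J$-stability always holds.
\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic family of one-dimensional dynamical systems, one expects the
orbits of the singular values to detect every bifurcation of the Julia set. For
rational maps this is a theorem of Ma\~n\'e, Sad and Sullivan \cite{MSS} and
Lyubich \cite{Ly}: the Julia set moves holomorphically if and only if the critical
orbits form normal families in the parameter. Eremenko and Lyubich \cite{EL}
developed the stability theory of entire maps with finitely many singular values,
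and Astorg, Benini and Fagella \cite{ABF1} that of meromorphic maps with finitely
many singular values. In \cite{ABF2} the same three authors proved the equivalence
for Epstein's Ahlfors island maps \cite{Ep,Re}, a class that contains all
non-constant meromorphic functions and allows an arbitrary singular set.

The purpose of this note is to give a shorter proof of that last theorem. We first
recall the setting of \cite{ABF2}. Throughout, $X$ is a compact connected Riemann
surface, $W\subset X$ is open and non-empty, and $f:W\to X$ is holomorphic and, as
usual, non-constant on each component of $W$. Its singular set $S(f)$ and its Julia
set $J(f)$ are defined in Section~\ref{sec:prelim}.

\begin{defi}[Ahlfors island map]\label{def:island}
The map $f$ is an \emph{Ahlfors island map} if there is an integer $N$ with the
following property. For every open set $O$ meeting $\partial W$ and all Jordan
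domains $D_1,\dots,D_N\subset X$ with pairwise disjoint closures, $f$ maps some
domain $\Omega\Subset O\cap W$ conformally onto one of the $D_i$.
\end{defi}

\begin{defi}[Natural family]
A \emph{natural family}, parametrized by a connected complex manifold $M$, consists
of holomorphic maps
\[
f_\la=\varphi_\la\circ f\circ\psi_\la^{-1}:W_\la\to X,\qquad W_\la=\psi_\la(W),
\]
where $\varphi_\la$ and $\psi_\la$ are quasiconformal homeomorphisms of $X$ whose
values at each point are holomorphic in $\la\in M$.
\end{defi}

Given $\la_0\in M$, we replace $f,\varphi_\la,\psi_\la$ by $f_{\la_0}$,
$\varphi_\la\circ\varphi_{\la_0}^{-1}$, $\psi_\la\circ\psi_{\la_0}^{-1}$. Thus we
always have $f=f_{\la_0}$ and $\varphi_{\la_0}=\psi_{\la_0}=\id$, and we call
$(\varphi_\la,\psi_\la)$ a \emph{marking with basepoint $\la_0$}. For $v\in S(f)$
and $n\ge0$ we write
\[
v_n(\la):=f_\la^n(\varphi_\la(v))
\]
on the open set of parameters where this is defined.

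\begin{defi}[Passive singular value]\label{def:passive}
A singular value $v$ is \emph{passive} at $\la_1\in M$ if, on some neighborhood $V$
of $\la_1$, one of the following holds:
\begin{enumerate}
\item for some $n\geq 0$, $v_n$ is defined on $V$ and $v_n(\la)\notin W_\la$ for
all $\la\in V$;
\item all the $v_n$ are defined on $V$ and form a normal family there.
\end{enumerate}
It is passive on a set if it is passive at each point of that set.
\end{defi}

\begin{defi}[$J$-stability]\label{def:stable}
The family is \emph{$J$-stable} on a connected neighborhood $U$ of $\la_0$ if there
is a holomorphic motion $(h_\la)_{\la\in U}$ of $J(f)$, with basepoint $\la_0$,
such that for all $\la\in U$:
\begin{enumerate}
\item[(i)] $h_\la(J(f))=J(f_\la)$, and $h_\la\circ f=f_\la\circ h_\la$ as partially
defined maps on $J(f)$;
\item[(ii)] $h_\la=\varphi_\la$ on $S(f)\cap J(f)$.
\end{enumerate}
\end{defi}

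The classical definition consists of (i) alone. By \cite[Proposition 1.7]{ABF2},
(i) implies (ii) for finite type maps, and for meromorphic maps whose singular set
has no interior. By \cite[Proposition 1.8]{ABF2}, condition (ii) does not depend on
the marking when $\partial W$ is totally disconnected. Our method removes all of
these restrictions.

\begin{prop}[Compatibility is automatic]\label{prop:auto}
In any natural family, a holomorphic motion that satisfies {\rm(i)} also satisfies
{\rm(ii)}.
\end{prop}

\begin{prop}[Independence of the marking]\label{prop:marking}
If $(\varphi_\la,\psi_\la)$ and $(\tilde\varphi_\la,\tilde\psi_\la)$ are markings
of one natural family with the same basepoint, then $\varphi_\la=\tilde\varphi_\la$
on $S(f)$ for all $\la\in M$.
\end{prop}

The theorem we are concerned with is the following.

\begin{theo}[$J$-stability of Ahlfors island maps, {\cite[Theorem 1.9]{ABF2}}]
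\label{th:main}
Consider a natural family $\{f_\la\}_{\la\in M}$ of Ahlfors island maps other than
automorphisms of $X$, and a parameter $\la_0\in M$. These two conditions are
equivalent:
\begin{enumerate}
\item on some neighborhood of $\la_0$, every singular value is passive;
\item on some neighborhood of $\la_0$, the family is $J$-stable.
\end{enumerate}
\end{theo}

We prove it in a form that does not mention islands.

\begin{theo}[$J$-stability without the island property]\label{th:general}
Conditions {\rm(1)} and {\rm(2)} are equivalent in every natural family for which
$f=f_{\la_0}$ satisfies
\begin{equation}\label{eq:star}
\operatorname{card}\bigl(\partial W\cup\{\text{repelling periodic points of }f\}
\bigr)\ge3 .\tag{$*$}
\end{equation}
\end{theo}

The proof rests on Proposition~\ref{prop:lift}, which involves no iteration:
\emph{the preimages of a moving point move holomorphically if and only if that
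point never crosses a singular value}. The ``if'' part lets us pull back the motion
of the set in \eqref{eq:star}, or of enough of it, and gives $(1)\Rightarrow(2)$.
The ``only if'' part shows that a moving Julia set is never crossed by a singular
value, even by one that starts in the Fatou set. Then $(2)\Rightarrow(1)$ is
Montel's theorem.

In \cite{ABF2}, the implication $(2)\Rightarrow(1)$ is obtained by perturbing an
active parameter until a singular orbit lands on a repelling cycle. This uses a
Shooting Lemma, the continuation of preimages over branched covers of the parameter
space, the classification of exceptional maps, a result on the size of activity
loci, and two density theorems \cite[Section 2]{ABF2}. None of these is needed
here, and there is no separate treatment of exceptional maps. The theorems of Heins
and of Lehto and Virtanen, which are used there to study condition (ii), are not
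needed either.

For $(1)\Rightarrow(2)$ we keep the strategy of \cite[Proposition 3.13]{ABF2},
which is to move a backward orbit and apply the $\la$-lemma. The ``if'' part of
Proposition~\ref{prop:lift} is essentially Steps 1 and 2 of that proof, and lifting
motions in this way is a classical technique \cite{MSS,McS,KK}. Our change is to
pull back $\partial W$ together with the repelling cycles. Density of the backward
orbit then follows from Montel's theorem, as in \cite[Lemma 2.8]{ABF2}.
Lemma~\ref{lem:open} is a weak form of \cite[Lemma 2.15]{ABF2}, which comes from
\cite{ABF1}, and Lemma~\ref{lem:seed} corresponds to
\cite[Lemmas 2.14 and 2.21]{ABF2}. We prove all of these below. The ``only if''
part of Proposition~\ref{prop:lift} appears to be new. The closest statements we
know are \cite[Lemmas 3.3 and 3.7]{ABF2}.

For finite type maps, \cite{ABF2} also characterizes stability by the periods of
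attracting cycles and proves that it is dense. Those further results require the
construction of attracting cycles, and we do not reprove them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singular values and Julia sets}

The \emph{singular set} $S(f)$ is the closure of the set of critical and asymptotic
values of $f$. We only use its classical description: $y\notin S(f)$ if and only if
$y$ lies in a disk $D$ such that $f$ maps each component of $f^{-1}(D)$ bijectively
onto $D$. In particular $f$ is a covering over $X\setminus S(f)$, possibly with
some empty fibers, and $S(f_\la)=\varphi_\la(S(f))$.

A point of $X$ is in the \emph{Fatou set} $F(f)$ if it has a neighborhood $D$ on
which either some $f^n$, $n\geq0$, is defined and satisfies
$f^n(D)\cap W=\varnothing$, or all the iterates are defined and form a normal
family. The \emph{Julia set} $J(f)=X\setminus F(f)$ is contained in $\overline W$
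and contains $\partial W$ and the repelling cycles. Since $f$ is open, $J(f)$ is
completely invariant: $f^{-1}(J(f))=J(f)\cap W$.

The following standard fact is needed only to check \eqref{eq:star} for Ahlfors
island maps.

\begin{theo}[Baker, Epstein; see {\cite[Theorem 2.4]{Re}}]\label{th:rep}
Let $f$ be an Ahlfors island map, not an automorphism of $X$, with $\partial W$
finite or empty. Then $J(f)$ is a non-empty perfect set in which repelling periodic
points are dense.
\end{theo}

In \cite{Re} there is no restriction on $\partial W$, but an island is required in
each component of $O\cap W$, for connected $O$. When $\partial W$ is finite,
$O\cap W$ is connected, so Definition~\ref{def:island} meets this requirement.

\subsection{Holomorphic motions}

Let $U$ be a connected complex submanifold of $M$. A \emph{section} over $U$ is a
holomorphic map $U\to X$. Sections carry the topology of locally uniform
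convergence. Two sections are \emph{compatible} if they are either identical or
\emph{disjoint}, that is, different at every $\la\in U$. A \emph{lamination} is a
set $\cL$ of pairwise compatible sections, called its \emph{leaves}, and we put
$\cL(\la)=\{\gamma(\la):\gamma\in\cL\}$.

A \emph{holomorphic motion} of a set $A$ with basepoint $\la_0$ is the same thing
as a lamination with $\cL(\la_0)=A$, through the formula
$h_\la(\gamma(\la_0))=\gamma(\la)$. We denote the leaf $\la\mapsto h_\la(z)$ by
$h_\bullet(z)$. The next lemma is the $\la$-lemma of \cite{MSS,Ly}. We recall its
proof because $X$ need not be the sphere.

\begin{lem}[$\la$-lemma]\label{lem:lambda}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $\alpha_k\to\alpha$, $\beta_k\to\beta$, and $\alpha_k$ is
compatible with $\beta_k$ for each $k$, then $\alpha$ is compatible with $\beta$.
\item[\rm(b)] The sections compatible with three given pairwise disjoint sections
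form a normal family.
\item[\rm(c)] The closure $\overline\cL$ of a lamination is a compact lamination,
and $\overline\cL(\la)=\overline{\cL(\la)}$ for all $\la$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Hurwitz's theorem to $\alpha_k-\beta_k$ in a chart, near a parameter
where $\alpha$ and $\beta$ agree, and then the identity theorem. For (b), if $X$ is
the sphere, make the three sections constant by M\"obius maps depending
holomorphically on $\la$. If $X$ is a torus, make one of them constant by
translations. Otherwise $X$ is hyperbolic. In each case the remaining sections take
values in a fixed hyperbolic domain of $X$, and Montel's theorem applies. Part (c)
follows from (a) and (b).
\end{proof}

On a compact lamination, evaluation at $\la_0$ is continuous and injective, hence a
homeomorphism onto its image. So holomorphic motions are jointly continuous. As $X$
is compact, the maps $\varphi_\la^{-1}(z)$ and $\psi_\la^{-1}(z)$ are jointly
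continuous too, and therefore so is $f_\la(z)$. It follows that $f_\la(z)$ is
jointly holomorphic: if $z_1=\psi_{\la_1}(x)$ with $x\in W$, then in local
coordinates
\[
f_\la(z_1)=\varphi_\la(f(x))-\bigl(f'_{\la_1}(z_1)+o(1)\bigr)
\bigl(\psi_\la(x)-z_1\bigr)\qquad(\la\to\la_1),
\]
which is complex differentiable at $\la_1$. In particular the maps $v_n$ are
holomorphic.

\begin{lem}[Open or constant]\label{lem:open}
For every section $\gamma$ over $U$, the map
$g(\la)=\varphi_\la^{-1}(\gamma(\la))$ is either open or constant. The same holds
with $\psi_\la$ in place of $\varphi_\la$.
\end{lem}

\begin{proof}
If $g$ is not open, there are a ball $V\subset U$, a parameter $\la_1\in V$ and
points $y_k\notin g(V)$ converging to $y=g(\la_1)$. Over $V$, the sections
$\varphi_\bullet(y_k)$ are disjoint from $\gamma$, while their limit
$\varphi_\bullet(y)$ meets $\gamma$. By Lemma~\ref{lem:lambda}(a),
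$\gamma=\varphi_\bullet(y)$ on $V$, hence on $U$.
\end{proof}

\section{Holomorphic motion of preimages: Proof of Propositions~\ref{prop:auto}
and~\ref{prop:marking}}

In this section we prove the lifting criterion and draw its first consequences.
From now on $U$ is a coordinate ball in $M$ centered at $\la_0$. A \emph{lift} of a
section $\gamma$ over $U$ is a section $\alpha$ such that $\alpha(\la)\in W_\la$
and $f_\la(\alpha(\la))=\gamma(\la)$ for all $\la\in U$. A \emph{local lift} is the
same object over a connected open subset of $U$.

\subsection{The lifting criterion}

\begin{prop}[Lifting criterion]\label{prop:lift}
For a section $\gamma$ over $U$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\gamma$ is compatible with $\varphi_\bullet(v)$ for every
$v\in S(f)$;
\item[\rm(b)] there is a lamination $\cF$ with $\cF(\la)=f_\la^{-1}(\gamma(\la))$
for all $\la\in U$.
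\end{enumerate}
When they hold, $\cF$ is the set of all lifts of $\gamma$, and every local lift
extends to a lift.
\end{prop}

\begin{proof}
Put $g(\la)=\varphi_\la^{-1}(\gamma(\la))$, and for a map $\alpha$ into $X$ put
$g_\alpha(\la)=\psi_\la^{-1}(\alpha(\la))$. The equation
$f_\la(\alpha(\la))=\gamma(\la)$ becomes
\begin{equation}\label{eq:lift}
f\circ g_\alpha=g .
\end{equation}
Condition (a) says that $g$ is constant or omits $S(f)$.

\medskip\noindent
(a)$\Rightarrow$(b). If $g$ is constant, the continuous solutions of
\eqref{eq:lift} over a connected open set are constant, because $f$ has discrete
fibers. They correspond to the sections $\alpha=\psi_\bullet(x)$ with $f(x)=g$. If
$g$ omits $S(f)$, we use that $f$ is a covering over $X\setminus S(f)$ and that $U$
is simply connected. Each point of each fiber $f^{-1}(g(\la))$ then lies on a
continuous solution defined on $U$, and two continuous solutions over a connected
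open set that agree at one point are equal. The corresponding maps $\alpha$ avoid
the critical points of $f_\la$, so they are holomorphic by the implicit function
theorem. In both cases we get (b) and the last assertion.

\medskip\noindent
(b)$\Rightarrow$(a). Let $g$ be non-constant and let $v=g(\la_1)$. We show that
$v\notin S(f)$. The sections $\gamma$ and $\varphi_\bullet(v)$ are distinct, so
there is a closed disk $\overline\Delta\subset U$ centered at $\la_1$, in a complex
line, on which they agree only at $\la_1$. That is,
\begin{equation}\label{eq:isolated}
g^{-1}(v)\cap\overline\Delta=\{\la_1\}.
\end{equation}
Let $D$ be a disk around $v$ that does not meet $g(\partial\Delta)$.

Let $u$ be $g$ or one of the maps $g_\alpha$, $\alpha\in\cF$. By \eqref{eq:lift}
and \eqref{eq:isolated}, $u$ is non-constant on $\Delta$, hence open there by
Lemma~\ref{lem:open}. So the boundary of $u(\Delta)$ lies in $u(\partial\Delta)$,
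and a connected set that meets $u(\Delta)$ but not $u(\partial\Delta)$ is contained
in $u(\Delta)$. For $u=g$ this gives $D\subset g(\Delta)$.

Now let $\Omega$ be a component of $f^{-1}(D)$. By \eqref{eq:lift} it meets no set
$g_\alpha(\partial\Delta)$. Therefore, for $\alpha\in\cF$,
\begin{equation}\label{eq:swallow}
\Omega\cap g_\alpha(\Delta)\neq\varnothing\quad\Longrightarrow\quad
\Omega\subset g_\alpha(\Delta).
\end{equation}
Every $y\in D$ equals $g(\la)$ for some $\la\in\Delta$, and then (b) gives
\begin{equation}\label{eq:fiber}
f^{-1}(y)=\{g_\alpha(\la):\alpha\in\cF\}.
\end{equation}
Hence at least one set $g_\alpha(\Delta)$ meets $\Omega$. By \eqref{eq:swallow},
$\Omega$ lies in the compact subset $g_\alpha(\overline\Delta)$ of $W$. Thus
$f:\Omega\to D$ is proper, and so it is onto.

Choose $c\in\Omega$ with $f(c)=v$. If $g_\alpha(\Delta)$ meets $\Omega$, then
$c=g_\alpha(\la)$ for some $\la\in\Delta$, by \eqref{eq:swallow}. This forces
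$g(\la)=v$, so $\la=\la_1$ and $\alpha(\la_1)=\psi_{\la_1}(c)$. Only one leaf of
$\cF$ has this property. By \eqref{eq:fiber}, each $y\in D$ has at most one
preimage in $\Omega$. So $f:\Omega\to D$ is bijective for every component $\Omega$,
and $v\notin S(f)$.
\end{proof}

\subsection{Consequences for the definition of $J$-stability}

\begin{coro}[Singular values do not cross a moving Julia set]\label{cor:cross}
Let $(h_\la)_{\la\in U}$ be a holomorphic motion of $J(f)$ satisfying {\rm(i)} in
Definition~\ref{def:stable}. Then $h_\bullet(w)$ is compatible with
$\varphi_\bullet(v)$ for all $w\in J(f)$ and $v\in S(f)$.
\end{coro}

\begin{proof}
By (i) and the complete invariance of Julia sets,
$f_\la^{-1}(h_\la(w))=h_\la(f^{-1}(w))$ for all $\la\in U$. So $h_\bullet(w)$
satisfies condition (b) of Proposition~\ref{prop:lift}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auto}]
For $v\in S(f)\cap J(f)$, the sections $h_\bullet(v)$ and $\varphi_\bullet(v)$
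agree at $\la_0$, and they are compatible over a ball around $\la_0$ by
Corollary~\ref{cor:cross}. By the identity theorem they coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
Let $v\in S(f)$. Since
$f_\la^{-1}(\tilde\varphi_\la(v))=\tilde\psi_\la(f^{-1}(v))$, the section
$\tilde\varphi_\bullet(v)$ satisfies condition (b) of Proposition~\ref{prop:lift}.
It is therefore compatible with $\varphi_\bullet(v)$ over $U$. The two agree at
$\la_0$, hence on $U$, hence on $M$.
\end{proof}

\section{Characterization of stability: Proof of Theorems~\ref{th:main}
and~\ref{th:general}}

In this section $f$ satisfies \eqref{eq:star}. We prove the two implications in
turn.

\subsection{Holomorphic motion of backward orbits}

Assume that all singular values are passive on $U$. Choose a finite, possibly
empty, union $P$ of repelling cycles of $f$ such that $\partial W\cup P$ has at
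least three points. After shrinking $U$, the implicit function theorem continues
$P$ to a lamination $\cP$ over $U$ whose leaves are repelling periodic points,
permuted by $f_\la$. Put
\[
\cB=\{\psi_\bullet(b):b\in\partial W\},\qquad \cL_0=\cB\cup\cP .
\]
Then $\cL_0$ is a lamination, since periodic points lie in $W_\la$.

Call a section $\gamma$ \emph{unobstructed} if, for all $v\in S(f)$, $n\ge0$ and
$\la_1\in U$, the relation $v_n(\la_1)=\gamma(\la_1)$ implies $v_n=\gamma$ near
$\la_1$. Taking $n=0$, we see that such a section satisfies condition (a) of
Proposition~\ref{prop:lift}.

\begin{lem}[Passivity implies persistence]\label{lem:seed}
Every leaf $\gamma$ of $\cL_0$ is unobstructed.
\end{lem}

\begin{proof}
Suppose that $v_n(\la_1)=\gamma(\la_1)$.

If $\gamma=\psi_\bullet(b)\in\cB$, the orbit of $v_0(\la_1)$ stops at time $n$. So
case (1) of Definition~\ref{def:passive} holds at $\la_1$, with this same $n$. Near
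$\la_1$, the map $\la\mapsto\psi_\la^{-1}(v_n(\la))$ thus omits $W$, yet it takes
the value $b\in\partial W$. It is not open, so it is constant by
Lemma~\ref{lem:open}. This means that $v_n=\gamma$ near $\la_1$.

If $\gamma\in\cP$ has period $q$, the orbit of $v_0(\la_1)$ never stops, so case
(2) holds. In a chart, choose a small disk $D$ centered at $\gamma(\la_1)$, a
neighborhood $V$ of $\la_1$ and $\mu>1$ with
\[
|f_\la^q(z)-\gamma(\la)|\ge\mu\,|z-\gamma(\la)|\qquad(\la\in V,\ z\in D).
\]
The maps $v_{n+kq}$, $k\geq0$, are equicontinuous and send $\la_1$ to
$\gamma(\la_1)$. After shrinking $V$, they all map $V$ into $D$. Then
$\mu^k|v_n(\la)-\gamma(\la)|$ is bounded in $k$ for each $\la\in V$, so
$v_n=\gamma$ on $V$.
\end{proof}

\begin{prop}[Passivity implies $J$-stability]\label{prop:stable}
The family is $J$-stable on $U$.
\end{prop}

\begin{proof}
Define $\cL_{m+1}$ inductively as the union of $\cB$ and of all lifts of elements
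of $\cL_m$. We have $\cL_0\subset\cL_1$ because $f_\la$ permutes $\cP$. Hence
$\cL_m\subset\cL_{m+1}$ for all $m$.

\medskip\noindent
\textbf{Step 1.} \emph{Each $\cL_m$ is a lamination with unobstructed leaves, and
$\cL_{m+1}(\la)=\partial W_\la\cup f_\la^{-1}(\cL_m(\la))$.}

The first assertion holds for $m=0$ by Lemma~\ref{lem:seed}. Assume it for some
$m$. Proposition~\ref{prop:lift} applies to each leaf of $\cL_m$. It gives the
formula for $\cL_{m+1}(\la)$ and shows that distinct lifts of one leaf are
disjoint. Lifts of distinct leaves are disjoint because their images are, and all
lifts are disjoint from the leaves of $\cB$. So $\cL_{m+1}$ is a lamination.

Let $\alpha$ be a lift of $\gamma\in\cL_m$, and suppose that
$v_n(\la_1)=\alpha(\la_1)$. Then $v_{n+1}(\la_1)=\gamma(\la_1)$, so
$v_{n+1}=\gamma$ near $\la_1$. Thus $v_n$ is a local lift of $\gamma$ near $\la_1$.
It extends to a lift, which meets $\alpha$ and therefore equals $\alpha$. So
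$\alpha$ is unobstructed.

\medskip\noindent
\textbf{Step 2.} \emph{The lamination $\cL=\bigcup_m\cL_m$ satisfies
$\overline{\cL(\la)}=J(f_\la)$ for all $\la\in U$.}

By Step 1, $\cL(\la)$ is the backward orbit of $\cL_0(\la)$ under $f_\la$, so it
lies in $J(f_\la)$. Let $D$ be a disk disjoint from $\cL(\la)$. If all iterates of
$f_\la$ are defined on $D$, they omit $\cL_0(\la)$, which has at least three
points, so they form a normal family. Otherwise, consider the first image
$f_\la^n(D)$ not contained in $W_\la$. It is connected and misses $\partial W_\la$,
so it misses $W_\la$. In both cases $D\subset F(f_\la)$.

\medskip\noindent
\textbf{Step 3: Conclusion.} By Lemma~\ref{lem:lambda}(c) and Step 2,
$\cJ=\overline\cL$ defines a holomorphic motion with $h_\la(J(f))=J(f_\la)$. Since
$\cB\subset\cJ$, the bijection $h_\la$ maps $\partial W$ onto $\partial W_\la$,
and so $J(f)\cap W$ onto $J(f_\la)\cap W_\la$.

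Let $z\in J(f)\cap W$, and choose $z_k\in\cL(\la_0)\cap W$ tending to $z$. The leaf
$h_\bullet(z_k)$ belongs to $\cL\setminus\cB$, so it is a lift of a leaf of $\cL$,
namely of $h_\bullet(f(z_k))$. Letting $k\to\infty$ in
$f_\la(h_\la(z_k))=h_\la(f(z_k))$ proves (i). Proposition~\ref{prop:auto} gives
(ii).
\end{proof}

\subsection{Passivity in stable families}

\begin{prop}[$J$-stability implies passivity]\label{prop:passive}
If the family is $J$-stable on a ball $U$, then all singular values are passive on
$U$.
\end{prop}

\begin{proof}
Let $\cJ$ be the lamination given by the motion of $J(f)$, and let $v\in S(f)$.
Consider the statement
\begin{quote}
$(A_n)$\quad $v_n$ is defined on $U$, and either $v_n\in\cJ$ or
$v_n(\la)\in F(f_\la)$ for all $\la\in U$.
\end{quote}
Corollary~\ref{cor:cross} gives $(A_0)$. If $(A_n)$ holds, then
$v_n(\la)\in W_\la$ either for all $\la\in U$ or for none. For a leaf of $\cJ$ this
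is part of (i). In the other case it holds because $\psi_\la^{-1}(v_n(\la))$ avoids
$\partial W$ and $U$ is connected.

If it holds for no $\la$, we are in case (1) of Definition~\ref{def:passive}. If it
holds for all $\la$, then $(A_{n+1})$ follows from (i) and the invariance of the
Fatou set. We may therefore assume $(A_n)$ for every $n$. Each $v_n$ is then
compatible with all the leaves of $\cJ$, and there are at least three of these by
\eqref{eq:star}. By Lemma~\ref{lem:lambda}(b), we are in case (2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:general} and~\ref{th:main}]
Both conditions (1) and (2) pass to smaller connected neighborhoods of $\la_0$, so
Propositions~\ref{prop:stable} and~\ref{prop:passive} prove
Theorem~\ref{th:general}. An Ahlfors island map that is not an automorphism
satisfies \eqref{eq:star}: either $\partial W$ is infinite, or
Theorem~\ref{th:rep} provides infinitely many repelling periodic points.
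Theorem~\ref{th:main} follows.
\end{proof}

\begin{rem}
The equality of partially defined maps in (i) includes the equality of their
domains. In Theorem~\ref{th:main} it makes no difference to require only that
$f_\la(h_\la(z))$ be defined and equal to $h_\la(f(z))$ for $z\in J(f)\cap W$.
Indeed, $J(f)$ is infinite, so the island property, applied to disks around $N$ of
its points, shows that each $b\in\partial W$ is a limit of points
$z_k\in J(f)\cap W$. The sections $h_\bullet(z_k)$ are disjoint from
$\psi_\bullet(b)$ and converge to $h_\bullet(b)$. By Lemma~\ref{lem:lambda}(a),
$h_\bullet(b)=\psi_\bullet(b)$, and the two domains agree.
\end{rem}

\begin{thebibliography}{ABF24}

\bibitem[ABF21]{ABF1}
M.~Astorg, A.~M.~Benini and N.~Fagella,
\emph{Bifurcation loci of families of finite type meromorphic maps},
arXiv:2107.02663.

\bibitem[ABF24]{ABF2}
M.~Astorg, A.~M.~Benini and N.~Fagella,
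\emph{Bifurcations for families of Ahlfors island maps},
arXiv:2410.04180.

\bibitem[Eps93]{Ep}
A.~L.~Epstein,
\emph{Towers of finite type complex analytic maps},
Ph.D. thesis, City University of New York, 1993.

\bibitem[EL92]{EL}
A.~Eremenko and M.~Lyubich,
\emph{Dynamical properties of some classes of entire functions},
Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

\bibitem[KK97]{KK}
L.~Keen and J.~Kotus,
\emph{Dynamics of the family $\lambda\tan z$},
Conform. Geom. Dyn. \textbf{1} (1997), 28--57.

\bibitem[Lyu83]{Ly}
M.~Lyubich,
\emph{Some typical properties of the dynamics of rational mappings},
Russian Math. Surveys \textbf{38} (1983), no.~5, 154--155.

\bibitem[MSS83]{MSS}
R.~Ma\~n\'e, P.~Sad and D.~Sullivan,
\emph{On the dynamics of rational maps},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[McS98]{McS}
C.~T.~McMullen and D.~P.~Sullivan,
\emph{Quasiconformal homeomorphisms and dynamics III. The Teichm\"uller space of a
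holomorphic dynamical system},
Adv. Math. \textbf{135} (1998), 351--395.

\bibitem[Rem09]{Re}
L.~Rempe,
\emph{Hyperbolic dimension and radial Julia sets of transcendental functions},
Proc. Amer. Math. Soc. \textbf{137} (2009), 1411--1420; arXiv:0712.4267.

\end{thebibliography}

\end{document}
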